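\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coroll}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Stab}{Stab}

\title{Compressed Gorenstein polytopes, log-concavity, and a universality property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the $f$-vector of every simplicial complex is a scaling limit of $h^*$-vectors of compressed Gorenstein polytopes.
From this we determine all limit shapes of initial segments of such $h^*$-vectors: Macaulay's inequality turns out to be the only constraint.
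In particular, Brenti's log-concavity conjecture fails in this class, at any prescribed finite set of indices larger than $1$, and it does so already for stable set polytopes of perfect graphs.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

For a $d$-dimensional lattice polytope $P$, let $L_P(k)$ be the number of lattice points in $kP$. The \emph{$h^*$-vector} of $P$ is given by
\[
\sum_{k\ge0}h^*_k(P)\,t^k=(1-t)^{d+1}\sum_{k\ge0}L_P(k)\,t^k.
\]
We call $P$ \emph{compressed} if all of its pulling triangulations are unimodular, and \emph{Gorenstein} if its Ehrhart ring is Gorenstein. (Section \ref{sec:prelim} has concrete criteria for both.)

Polytopes with both properties include the Birkhoff polytopes, the order and chain polytopes of graded posets, and the stable set polytopes of those perfect graphs whose maximal cliques all have the same size. By work of Athanasiadis \cite{Ath}, Ohsugi and Hibi \cite{OH06}, and Bruns and R\"omer \cite{BR}, the $h^*$-vector of a compressed Gorenstein polytope is the $h$-vector of a simplicial polytope. In particular, it is palindromic and unimodal.

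Brenti \cite[Conjecture 5.2]{Brenti} conjectured that the $h$-vector of any standard graded Gorenstein domain is even \emph{log-concave}, that is, $h_k^2\ge h_{k-1}h_{k+1}$ for all $k\geq1$. Ferroni \cite{Ferroni} recently disproved this with a $75$-dimensional Gorenstein polytope for which the inequality fails at $k=2$. His polytope has edges of lattice length $2$, so it is not compressed. Earlier, Hofscheier, Kurylenko, and Nill \cite{HKN} found a compressed polytope with the non-log-concave $h^*$-vector $(1,2,3,4,5,3,2,1)$, but that one is not Gorenstein. As far as we know, the conjecture has remained undecided for polytopes with both properties.

In this paper we settle that case in the negative. This will follow from a much more general fact. For a simplicial complex $\Delta$, let $f_{k-1}(\Delta)$ be the number of its faces with $k$ elements.

\begin{thm}\label{thm:universal}
For every simplicial complex $\Delta$ there are compressed Gorenstein polytopes $P_1,P_2,\dots$ and numbers $\lambda_q\to\infty$ such that for each $k\ge0$,
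\begin{equation}\label{eq:limit}
\lim_{q\to\infty}\frac{h^*_k(P_q)}{\lambda_q^k}
=\lim_{q\to\infty}\frac{L_{P_q}(k)}{\lambda_q^k}=f_{k-1}(\Delta).
\end{equation}
\end{thm}

Theorem \ref{thm:universal} tells us exactly what the beginning of a large $h^*$-vector can look like. Let us say that $(\eta_1,\dots,\eta_r)\in\R^r$ is a \emph{limit shape} for a class of sequences $h=(h_0,h_1,\dots)$ if there are members of the class along which
\[
h_1\to\infty\qquad\text{and}\qquad \frac{k!\,h_k}{h_1^k}\to\eta_k\quad\text{for }1\le k\le r.
\]

\begin{thm}\label{thm:shapes}
For a vector $\eta\in\R_{\ge0}^r$, the following are equivalent.
\begin{enumerate}
\item\label{egy} $\eta$ is a limit shape for $h^*$-vectors of compressed Gorenstein polytopes.
\item\label{ketto} $\eta$ is a limit shape for Hilbert functions of standard graded algebras.
\item\label{harom} $1=\eta_1\ge\eta_2^{1/2}\ge\dots\ge\eta_r^{1/r}$.
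\end{enumerate}
\end{thm}

Thus, to leading order, being compressed and Gorenstein imposes nothing beyond Macaulay's inequality, which holds in every standard graded algebra. The same is then true for all classes in between, such as the $h$-vectors of Gorenstein domains. One may view Theorem \ref{thm:shapes} as an asymptotic, lattice-theoretic counterpart of the theorem of Billera and Lee \cite{BL} on simplicial polytopes.

When $\Delta$ is a flag complex, we can stay within a classical family.

\begin{thm}\label{thm:perfect}
If $\Delta$ is flag, then the polytopes of Theorem \ref{thm:universal} can be chosen to be stable set polytopes of perfect graphs.
\end{thm}

The first log-concavity inequality always holds for compressed polytopes, because $h^*_2\le\binom{h^*_1+1}{2}\le(h^*_1)^2$. None of the others survives, and finitely many of them can be violated or satisfied independently, by any factors we like.

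\begin{coroll}\label{cor:dense}
Let $r\ge2$. As $P$ ranges over the Gorenstein stable set polytopes of perfect graphs with $h^*_{r+1}(P)\neq0$, the vectors
\[
\left(\frac{h^*_{k-1}(P)\,h^*_{k+1}(P)}{h^*_k(P)^2}\right)_{k=2}^{r}
\]
form a dense subset of $\R_{>0}^{r-1}$. The same holds with $L_P(k)$ in place of $h^*_k(P)$.
\end{coroll}

The second claim concerns a conjecture of Ferroni and Higashitani \cite[Conjecture 1.2]{FH}, that $L_P$ is log-concave when $P$ has the integer decomposition property. It, too, was disproved in \cite{Ferroni} by polytopes that are not compressed. In Example \ref{ex:sun} we give a concrete $3$-colorable perfect graph on $102$ vertices that violates both conjectures.

Our proofs go as follows. We build a polytope that projects onto a simplex, with fibers that are $q$-th powers. Then $L_P(k)$ is a sum of $q$-th powers, and for large $q$ only the largest terms matter. This device is due to Ferroni \cite[Section 6]{Ferroni}, whose fibers are rectangular boxes. What is new is the choice of the fibers. We use zonotopes generated by circuits, one for each minimal non-face of $\Delta$. They keep the polytope compressed and Gorenstein, and they make the largest terms correspond precisely to the faces of $\Delta$. Boxes would not suffice for Theorem \ref{thm:shapes}, see Remark \ref{rem:quadrics}.

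Our results concern a fixed number of coefficients while the dimension grows. They do not decide Brenti's conjecture for order polytopes of graded posets, nor for Gorenstein polytopes all of whose triangulations are unimodular.

The paper is organized as follows. Section \ref{sec:prelim} collects definitions and three simple tools. In Section \ref{sec:hypergraph} we associate polytopes to a hypergraph and count their lattice points. Section \ref{sec:proof} contains the proofs of Theorems \ref{thm:universal} and \ref{thm:shapes}. Section \ref{sec:perfect} is about perfect graphs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Complexes and hypergraphs}

Our simplicial complexes have vertex set $[n]=\{1,\dots,n\}$ with $n\ge1$, and every singleton is a face. A complex is \emph{flag} if all of its minimal non-faces have two elements, that is, if it consists of the cliques of a graph.

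A \emph{hypergraph} $H=(V,E)$ is a finite set $V$ with a finite multiset $E$ of subsets of $V$, each of size at least $2$. These are called \emph{hyperedges}. We say that $H$ is \emph{$D$-regular} if each element of $V$ lies in exactly $D\ge1$ hyperedges, counted with multiplicity. A subset of $V$ is \emph{independent} if it contains no hyperedge, and $i_k(H)$ denotes the number of independent sets of size $k$. For $b\in\R^V$ and $S\subseteq V$, we put $b(S)=\sum_{v\in S}b_v$.

\begin{prop}\label{prop:doubling}
For every simplicial complex $\Delta$ there is a regular hypergraph $H$ with $i_k(H)=2^kf_{k-1}(\Delta)$ for all $k$. If $\Delta$ is flag, then all hyperedges of $H$ can be chosen to have two elements.
\end{prop}

\begin{proof}
Let $V=[n]\times\{0,1\}$. First take as hyperedges all subsets of $V$ that project bijectively onto a minimal non-face of $\Delta$. By symmetry, $(j,0)$ and $(j,1)$ lie in the same number $D_j$ of these. Choose $D>\max_jD_j$, and for each $j$ add $D-D_j$ copies of the hyperedge $\{(j,0),(j,1)\}$. The result is $D$-regular. Its independent sets are the sets that project bijectively onto a face of $\Delta$, and a face of size $k$ arises from $2^k$ of them.
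\end{proof}

\subsection{Compressed and Gorenstein polytopes}

We regard a lattice polytope $P$ as the degree $1$ slice of the cone $C$ over it. The \emph{Ehrhart ring} of $P$ is the semigroup algebra, over a field, of the lattice points of $C$. By the theorem of Danilov and Stanley \cite[Section 6.3]{BH}, this ring is Gorenstein if and only if the interior lattice points of $C$ form a translate of the set of all lattice points of $C$. Furthermore, $P$ is compressed if and only if it has lattice width $1$ with respect to each of its facets \cite{OH01,Sul}.

\begin{prop}\label{prop:criterion}
Let $P$ be a lattice polytope whose cone is $C=\{y\mid \ell(y)\ge0\text{ for all }\ell\in\mathcal L\}$, where $\mathcal L$ is a finite set of integer linear functionals. Suppose that
\begin{enumerate}
\item\label{width} each $\ell\in\mathcal L$ takes only the values $0$ and $1$ on the vertices of $P$, and
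\item\label{point} there is a lattice point $z$ with $\ell(z)=1$ for all $\ell\in\mathcal L$.
\end{enumerate}
Then $P$ is compressed and Gorenstein.
\end{prop}

\begin{proof}
By \eqref{point}, the cone $C$ is full dimensional and its interior is given by the strict inequalities. Each facet of $P$ is therefore cut out by some $\ell\in\mathcal L$, and \eqref{width} shows that $P$ is compressed. A lattice point $y$ is interior to $C$ if and only if $\ell(y)\ge1$ for all $\ell\in\mathcal L$, which is equivalent to $y-z\in C$.
\end{proof}

The Ehrhart ring of a compressed polytope is Cohen--Macaulay and generated in degree $1$. Hence, working over an infinite field and dividing by a linear system of parameters, we see that $h^*(P)$ is the Hilbert function of a standard graded algebra. For any such Hilbert function $h$, Macaulay's theorem \cite[Section 4.2]{BH} implies that for integers $k\ge1$ and $a\ge0$,
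\begin{equation}\label{eq:macaulay}
h_k\le\binom{a+k-1}{k}\quad\Longrightarrow\quad h_{k+1}\le\binom{a+k}{k+1}.
\end{equation}

\subsection{From lattice points to $h^*$-vectors}

When a polytope has many more lattice points than dimensions, its first few $h^*$-coefficients are close to the values of $L_P$.

\begin{prop}\label{prop:transfer}
Let $P_q$ be a lattice polytope of dimension $d_q$, and let $\lambda_q>0$ satisfy $(d_q+1)/\lambda_q\to0$. If $L_{P_q}(k)/\lambda_q^k\to c_k\in\R$ for each $k\ge0$, then also $h^*_k(P_q)/\lambda_q^k\to c_k$ for each $k\geq0$.
\end{prop}

\begin{proof}
By definition,
\begin{equation}\label{eq:hL}
h^*_k(P_q)=\sum_{j=0}^k(-1)^j\binom{d_q+1}{j}L_{P_q}(k-j).
\end{equation}
After division by $\lambda_q^k$, the absolute value of the $j$-th term is at most
\[
\left(\frac{d_q+1}{\lambda_q}\right)^j\frac{L_{P_q}(k-j)}{\lambda_q^{k-j}}.
\]
This tends to $0$ if $j\ge1$.
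\end{proof}

\section{The polytopes of a hypergraph}\label{sec:hypergraph}

\subsection{Circuit zonotopes}

For a finite set $S$ with $|S|\ge2$, consider the space $U_S=\R^S/\R\mathbf1$ with the lattice $\Z^S/\Z\mathbf1$. The images $\mathbf u_v$ ($v\in S$) of the standard basis vectors form a circuit: they sum to $\mathbf0$, and any proper subset of them is linearly independent. The differences $x_v-x_w$ are well defined integer functionals on $U_S$. For $b\in\R_{\ge0}^S$, let
\[
Z_S(b)=\sum_{v\in S}b_v\,[\mathbf0,\mathbf u_v]\subset U_S.
\]

\begin{claim}\label{cl:zonotope}
We have $Z_S(b)=\{x\in U_S\mid x_v-x_w\le b_v\text{ for all distinct }v,w\in S\}$. If $b$ is integral, then the number of lattice points in $Z_S(b)$ is
\[
N_S(b)=\prod_{v\in S}(b_v+1)-\prod_{v\in S}b_v.
\]
\end{claim}

\begin{proof}
By definition, $Z_S(b)$ is the image of the box $\prod_v[0,b_v]$, and the points of the box satisfy the inequalities. Conversely, let $x$ satisfy them, and take the unique representative of $x$ whose smallest coordinate is $0$. Then $0\le x_v\le b_v$ for all $v$, so $x\in Z_S(b)$. This representative is integral if and only if $x$ is a lattice point. Hence the lattice points of $Z_S(b)$ correspond to those integer points of the box that have a zero coordinate.
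\end{proof}

The next observation is the reason why circuits can detect non-faces.

\begin{claim}\label{cl:bound}
For $b\in\Z_{\ge0}^S$, we have $1\le N_S(b)\le2^{b(S)}$. The upper bound is attained if and only if $b$ is the indicator vector of a proper subset of $S$.
\end{claim}

\begin{proof}
The zonotope contains $\mathbf0$. For an integer $m\ge0$ we have $m+1\le2^m$, with equality exactly when $m\in\{0,1\}$. So the upper bound holds, and it is attained if and only if $b\in\{0,1\}^S$ and $\prod_vb_v=0$.
\end{proof}

\subsection{Construction and lattice points}

For $b\in\R_{\geq0}^V$ and $S\subseteq V$, we write $Z_S(b)$ and $N_S(b)$ for the objects associated to the restriction of $b$ to $S$.

\begin{defn}\label{def:polytope}
Let $H=(V,E)$ be a hypergraph and $q\ge1$ an integer. In the space $\R^V\oplus\bigoplus_{S\in E}U_S^{\,q}$, with points written as $(b,(x^{S,c})_{S\in E,\,c\in[q]})$, let $C_q(H)$ be the cone on which the functionals
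\begin{equation}\label{eq:functionals}
b_v\quad(v\in V),\qquad b_v-x^{S,c}_v+x^{S,c}_w\quad(S\in E,\ c\in[q],\ v,w\in S,\ v\ne w)
\end{equation}
are nonnegative. The degree of a point is $b(V)$, and $P_q(H)$ is the degree $1$ slice of $C_q(H)$.
\end{defn}

\begin{prop}\label{prop:polytope}
$P_q(H)$ is a compressed Gorenstein lattice polytope of dimension $|V|-1+q\sum_{S\in E}(|S|-1)$, and
\begin{equation}\label{eq:count}
L_{P_q(H)}(k)=\sum_{\substack{b\in\Z_{\ge0}^V\\ b(V)=k}}\ \prod_{S\in E}N_S(b)^q.
\end{equation}
\end{prop}

\begin{proof}
By Claim \ref{cl:zonotope}, the fiber of $C_q(H)$ over $b\in\R_{\ge0}^V$ is $\prod_{S\in E}Z_S(b)^q$. This proves \eqref{eq:count}.

Let $Q_v$ be the fiber over the standard basis vector $\mathbf e_v$. It is a lattice cube: its vertices have $x^{S,c}\in\{\mathbf0,\mathbf u_v\}$ if $v\in S$, and $x^{S,c}=\mathbf0$ otherwise. Minkowski sums commute with products, so the fiber over $b$ is $\sum_vb_vQ_v$. It follows that $P_q(H)$ is the convex hull of the cubes $\{\mathbf e_v\}\times Q_v$, and in particular a lattice polytope.

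Let us check the conditions of Proposition \ref{prop:criterion} for the functionals \eqref{eq:functionals}. The first type is clearly $0$ or $1$ at each vertex. Consider $b_v-x^{S,c}_v+x^{S,c}_w$ at a vertex with $b=\mathbf e_y$. If $y=v$, then its value is $1-0$ or $1-1$. If $y=w$, then it is $0$ or $1$. Otherwise it is $0$. Finally, all the functionals take the value $1$ at the point with $b=\mathbf1$ and all $x^{S,c}=\mathbf0$. This also shows that the cone is full dimensional, which gives the dimension formula.
\end{proof}

\begin{ex}
Let $V=\{1,2,3\}$, with $V$ itself as the only hyperedge. The independent sets form the boundary of a triangle, and the generic fiber of $P_q(H)$ is a product of $q$ hexagons. By \eqref{eq:count}, the values of $L_{P_q(H)}$ at $1,2,3$ are
\[
3\cdot2^q,\qquad 3\cdot4^q+3\cdot3^q,\qquad 7^q+6\cdot6^q+3\cdot4^q.
\]
Divided by $2^q$, $4^q$, and $8^q$, respectively, they tend to $3$, $3$, and $0$. The triangle itself is missing from the limit because a lattice hexagon has $7$ points instead of $8$.
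\end{ex}

\section{Proof of Theorem \ref{thm:universal} and the limit shapes}\label{sec:proof}

We now have everything that we need for the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:universal}]
Take a $D$-regular hypergraph $H=(V,E)$ as in Proposition \ref{prop:doubling}, and put $P_q=P_q(H)$ and $\lambda_q=2\cdot2^{qD}$. By Proposition \ref{prop:polytope}, each $P_q$ is compressed and Gorenstein.

Fix $k\ge0$. For $b\in\Z_{\ge0}^V$ with $b(V)=k$, let
\[
\theta(b)=\prod_{S\in E}\frac{N_S(b)}{2^{b(S)}}.
\]
Regularity gives $\sum_{S\in E}b(S)=Dk$, so \eqref{eq:count} can be written as
\[
\frac{L_{P_q}(k)}{2^{qDk}}=\sum_b\theta(b)^q,
\]
where the range of summation does not depend on $q$. By Claim \ref{cl:bound}, we have $0<\theta(b)\le1$. Moreover, $\theta(b)=1$ if and only if the restriction of $b$ to each hyperedge is the indicator vector of a proper subset. As each element of $V$ lies in some hyperedge, this says exactly that $b$ is the indicator vector of an independent set.

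Therefore the sum tends to $i_k(H)=2^kf_{k-1}(\Delta)$, which means that $L_{P_q}(k)/\lambda_q^k\to f_{k-1}(\Delta)$. The dimension of $P_q$ is linear in $q$, while $\lambda_q$ is exponential. Hence Proposition \ref{prop:transfer} yields the same limit for $h^*_k(P_q)/\lambda_q^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shapes}]
We saw in Section \ref{sec:prelim} that \eqref{egy} implies \eqref{ketto}.

Assume \eqref{ketto}. For a Hilbert function $h$, put $y_k=(k!\,h_k)^{1/k}$ and $a=\lceil y_k\rceil$. Then $h_k\le a^k/k!\le\binom{a+k-1}{k}$, so \eqref{eq:macaulay} gives $(k+1)!\,h_{k+1}\le(a+k)^{k+1}$. Thus
\[
y_{k+1}\le y_k+k+1.
\]
Dividing by $h_1$ and passing to the limit, we obtain $\eta_{k+1}^{1/(k+1)}\le\eta_k^{1/k}$. As $\eta_1=1$ by definition, \eqref{harom} follows.

Now assume \eqref{harom}, and write $x_k=\eta_k^{1/k}$. For a positive integer $n$, let $\Delta_n$ consist of the empty set and, for each $1\le k\le r$, of all $k$-element subsets of $\{1,\dots,\lfloor x_kn\rfloor\}$. Since $1=x_1\ge\dots\ge x_r$, this is a simplicial complex on $[n]$, and
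\[
\frac{k!\,f_{k-1}(\Delta_n)}{n^k}=\frac{k!}{n^k}\binom{\lfloor x_kn\rfloor}{k}\longrightarrow\eta_k\qquad(n\to\infty).
\]
Apply Theorem \ref{thm:universal} to $\Delta_n$. Along the resulting polytopes, $h^*_1\to\infty$ and $h^*_k/(h^*_1)^k\to f_{k-1}(\Delta_n)/n^k$. So we may choose one of them with $h^*_1>n$ and
\[
\left|\frac{h^*_k}{(h^*_1)^k}-\frac{f_{k-1}(\Delta_n)}{n^k}\right|<\frac1n\qquad(1\le k\le r).
\]
Letting $n\to\infty$ proves \eqref{egy}.
\end{proof}

\begin{remark}\label{rem:quadrics}
Not every limit shape comes from polytopes whose toric ideals are generated by quadrics. For such a polytope, $h^*$ is the Hilbert function of a quotient of a polynomial ring in $m=h^*_1$ variables by $\binom{m+1}2-h^*_2$ quadrics. These span at most $m$ times as many cubics, whence
\[
h^*_3\ge\binom{m+2}{3}-m\left(\binom{m+1}{2}-h^*_2\right).
\]
In the limit this reads $\eta_3\ge3\eta_2-2$, which excludes, for instance, the shape $(1,1,0)$. The Cayley sums of boxes in \cite{Ferroni} have regular unimodular flag triangulations, so their ideals are quadratic. This is why hyperedges with more than two elements are needed.
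\end{remark}

\section{Stable set polytopes of perfect graphs}\label{sec:perfect}

The \emph{stable set polytope} $\Stab(G)$ of a graph $G$ is the convex hull of the indicator vectors of its stable sets. If $G$ is perfect, then by \cite{Chv} the dilation $k\Stab(G)$ is given by
\begin{equation}\label{eq:cliques}
x\ge0,\qquad k-x(K)\ge0\quad\text{for each maximal clique }K.
\end{equation}
If, in addition, all maximal cliques have the same size $\omega$, then $\Stab(G)$ is compressed and Gorenstein \cite{OH01,OH06}. Indeed, Proposition \ref{prop:criterion} applies to \eqref{eq:cliques}, with the point $x=\mathbf1$, $k=\omega+1$.

We will also use that chordal graphs are perfect, and that replacing a vertex of a perfect graph by a stable set of twins preserves perfection \cite{Lov}. The number of nonnegative integer vectors of length $p$ with maximum $m$ is denoted by
\[
w_p(m)=(m+1)^p-m^p.
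\]

\begin{proof}[Proof of Theorem \ref{thm:perfect}]
Let $H=(V,E)$ be the $D$-regular multigraph provided by Proposition \ref{prop:doubling}, and put $p=q^2$. We define a graph $G_q$ in two steps. First take disjoint stable sets $B_v$ ($v\in V$) of size $p$, and join any two vertices that lie in different ones. Then for each $e\in E$ and $c\in[q]$, add a set $X_{e,c}$ of two adjacent vertices, and join both of them to all vertices of $\bigcup_{v\notin e}B_v$.

\begin{claim}
$G_q$ is perfect, and all of its maximal cliques have size $|V|$.
\end{claim}

\begin{proof}
If we shrink each $B_v$ to a single vertex, then these vertices form a clique, and every other vertex has a clique as its neighborhood. So the shrunken graph is chordal, and $G_q$ is perfect.

A clique meets at most one of the sets $X_{e,c}$. A maximal clique that meets none of them consists of one vertex from each $B_v$. A maximal clique that meets $X_{e,c}$ consists of $X_{e,c}$ and one vertex from each $B_v$ with $v\notin e$. In both cases the size is $|V|$.
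\end{proof}

Hence $P_q=\Stab(G_q)$ is compressed and Gorenstein. Let us sort the lattice points of $kP_q$ by the vector $b$, where $b_v$ is the largest coordinate on $B_v$. The clique inequalities say that $b(V)\le k$, and that the two coordinates on $X_{e,c}$ sum to at most $k-b(V)+b(e)$. Therefore
\begin{equation}\label{eq:stab}
L_{P_q}(k)=\sum_{\substack{b\in\Z_{\ge0}^V\\ b(V)\le k}}\ \prod_{v\in V}w_p(b_v)\prod_{e\in E}\binom{k-b(V)+b(e)+2}{2}^{q}.
\end{equation}
Put $\mu_q=2^p\,3^{qD}$ and fix $k\ge1$. The number of terms in \eqref{eq:stab} does not depend on $q$, and they are of two kinds.

Suppose first that $b$ is the indicator vector of a set $I$ of size $k$. The binomial coefficient of $e$ is then $1$, $3$, or $6$, according as $e$ has $0$, $1$, or $2$ endpoints in $I$. If $I$ spans $m$ edges of $H$, then by regularity the term equals
\[
(2^p-1)^k\,3^{qDk}\,(2/3)^{qm}.
\]
Divided by $\mu_q^k$, this tends to $1$ if $I$ is independent, and to $0$ otherwise.

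For any other $b$, either $b(V)<k$ or some $b_v$ is at least $2$. In both cases $\prod_v(b_v+1)\le\frac34\cdot2^k$. The term divided by $\mu_q^k$ is thus at most
\[
(3/4)^{p}\binom{k+2}{2}^{q|E|},
\]
which tends to $0$ because $p=q^2$.

We conclude that $L_{P_q}(k)/\mu_q^k\to i_k(H)=2^kf_{k-1}(\Delta)$, and this is trivially true for $k=0$ as well. The dimension $p|V|+2q|E|$ is polynomial in $q$. So by Proposition \ref{prop:transfer}, equation \eqref{eq:limit} holds with $\lambda_q=2\mu_q$.
\end{proof}

For Corollary \ref{cor:dense} we need flag complexes with prescribed ratios of face numbers. We use the construction by which Alavi, Malde, Schwenk, and Erd\H os \cite{AMSE} showed that independence sequences of graphs are unconstrained.

\begin{proof}[Proof of Corollary \ref{cor:dense}]
For a positive sequence $c=(c_1,\dots,c_{r+1})$, let
\[
\rho(c)=\left(c_{k-1}c_{k+1}/c_k^2\right)_{k=2}^r.
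\]
The map $\rho$ is continuous, and it does not change if $c_k$ is replaced by $AB^kc_k$ with $A,B>0$. By Theorem \ref{thm:perfect}, it therefore suffices to approximate any given vector in $\R_{>0}^{r-1}$ by $\rho(f_0,\dots,f_r)$, where the $f_i>0$ are face numbers of a flag complex.

The given vector is $\rho(\gamma)$ for some positive sequence $\gamma$, as we see by setting $\gamma_1=\gamma_2=1$ and solving recursively. For $\varepsilon>0$ and large $T$, take the disjoint union, over $1\le j\le r+1$, of complete $j$-partite graphs with parts of size
\[
s_j=\left\lfloor T\gamma_j^{1/j}\varepsilon^{1-1/j}\right\rfloor.
\]
Its clique complex has $f_{k-1}=\sum_{j=k}^{r+1}\binom jk s_j^k$ for $1\le k\le r+1$. Consequently
\[
\lim_{T\to\infty}\frac{f_{k-1}}{T^k\varepsilon^{k-1}}
=\gamma_k+\sum_{j=k+1}^{r+1}\binom jk\gamma_j^{k/j}\varepsilon^{1-k/j},
\]
and the right hand side tends to $\gamma_k$ as $\varepsilon\to0$.
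\end{proof}

The graphs in these proofs are large. If we only want a single failure, then a much smaller graph will do. The following one is modeled on the polytopes $R_m$ of \cite[Section 6]{Ferroni}.

\begin{ex}\label{ex:sun}
Take stable sets $B_1,B_2,B_3$ of size $21$ and $X_1,X_2,X_3$ of size $13$, all disjoint. For $i\ne j$, join each vertex of $B_i\cup X_i$ to each vertex of $B_j$. The resulting graph $G$ is $3$-colorable and has $102$ vertices. It arises from a chordal graph on six vertices by substituting stable sets, and all of its maximal cliques are triangles. Hence $P=\Stab(G)$ is compressed and Gorenstein. Counting as in \eqref{eq:stab}, we find
\[
L_P(k)=\sum_{\substack{s,b_1,b_2,b_3\ge0\\ s+b_1+b_2+b_3=k}}\ \prod_{i=1}^3w_{21}(b_i)\,(s+b_i+1)^{13}.
\]
Let $y=2^{34}$. Using $3^{13}<0.761\cdot2^{21}$, we obtain
\begin{align*}
L_P(1)&=8^{13}+3(2^{21}-1)2^{13}=35y-3\cdot2^{13},\\
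L_P(2)&=27^{13}+3(2^{21}-1)12^{13}+3(3^{21}-2^{21})3^{13}+3(2^{21}-1)^24^{13}\\
&<(0.032+2.283+0.001+3)\,y^2<5.4\,y^2,\\
L_P(3)&\ge(2^{21}-1)^3\,8^{13}>0.999\,y^3.
\end{align*}
Now \eqref{eq:hL}, with $d+1=103$, gives
\[
h^*_1=L_P(1)-103>34y,\qquad h^*_2\le L_P(2),\qquad h^*_3\ge L_P(3)-103L_P(2)>0.99\,y^3.
\]
As $34\cdot0.99>5.4^2$, we have both $h^*_1h^*_3>(h^*_2)^2$ and $L_P(1)L_P(3)>L_P(2)^2$.
\end{ex}

\end{document}
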